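# Sketching sparse low-rank matrices: a short proof by cuts

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu and Venkataramanan proved that a low-rank matrix with $k$-sparse singular vectors can be recovered from a linear sketch whose size and decoding time do not depend on the ambient dimension. Their proof uses negative association and follows the decoder step by step on an auxiliary random graph. We replace this analysis by one short lemma and a union bound: the entries that can be read from the sketch at the outset already meet every cut of every rank-one block. The same argument covers symmetric and non-symmetric matrices and improves both failure bounds. We also prove the overlapping-support case, which the original obtains by citation. The only concentration result used is the bounded differences inequality.

## 1. The theorem

### The matrices

We consider the two classes of real rank-$r$ matrices studied in [LV].

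- **Symmetric case.** $X=\sum_{i=1}^r\lambda_i v_iv_i^T$, where the $v_i$ are orthonormal and each has $k$ nonzero coordinates. Put $K=rk(k+1)/2$ and $\beta=1$.
- **Non-symmetric case.** $X=\sum_{i=1}^r\sigma_i u_iv_i^T$ is a singular value decomposition. Each $u_i$ has $k$ nonzero coordinates and each $v_i$ has $\beta k$, for a fixed $\beta\in(0,1]$. Put $K=r\beta k^2$.

The $u_i$ and $v_i$ are the *signal vectors*. Their supports are *disjoint* if the $v_i$ have pairwise disjoint supports and, in the second case, so do the $u_i$. This includes $r=1$. Recovery of signal vectors is always up to signs, and up to rotations when an eigenvalue or singular value is repeated.

List the entries of $X$ row by row as $x_1,\dots,x_N$, using only the upper triangle in the symmetric case. Let $E=\{\ell:x_\ell\ne0\}$. Then $|E|\le K$, with equality for disjoint supports. From now on, an *entry* is a member of $E$.

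### The scheme of [LV]

Each position $\ell\in[N]$ is assigned, independently, a uniformly random set of $d$ out of $R$ bins. Bin $j$ stores
$$
y_j=\sum_{\ell\text{ assigned to }j}x_\ell\,(1,W^{\ell-1}),\qquad W=e^{2\pi\mathrm i/N}.
$$
The sketch thus has size $m=2R$. A bin containing exactly one entry is a *singleton*. The *singleton test* checks whether $y_j=a(1,W^{\ell-1})$ for some $a\ne0$ and some $\ell$, and if so reads off $x_\ell=a$.

**Stage A.** While there is a singleton, record its entry and subtract that entry from its $d$ bins.

**Stage B** (for disjoint supports). Write a rank-one term as $\pm ww^T$ or as $\tilde u\tilde v^T$.

1. In the symmetric case, take a recorded diagonal entry $X_{jj}$, which gives the sign, and set $w_j=\sqrt{|X_{jj}|}$. In the non-symmetric case, set $\tilde u_j=1$ for a row $j$ containing a recorded entry.
2. Whenever one factor of a recorded entry is known, find the other by division.

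Do this for each term, and normalize.

As in [LV], the analysis takes the singleton test to be correct. Section 5 shows that this convention cannot be dropped from the original statement. It also shows that the convention holds almost surely, for every $X$, if $W$ is chosen at random. Arithmetic operations and table look-ups have unit cost, and a dense $n\times n$ eigenvalue or singular value decomposition costs $O(n^3)$.

### Statement

**Theorem.** *The following hold for all sufficiently large $k$ and every $X$ as above.*

**(a) Disjoint supports.** *Fix $d\ge2$ and $\delta\in(0,1)$, and let $R=dK/(\delta\ln k)$, rounded either way. With probability at least*
$$
1-r\exp\left(-\tfrac{\beta}{5}k^{1-\delta}\right),
$$
*Stages A and B recover the signal vectors, in time $O(rk^2/\ln k)$.*

**(b) Arbitrary supports.** *Let $d\in\{3,4,5\}$ and $R\ge\lfloor 3K/2\rfloor$. With probability $1-O(k^{-2})$, Stage A recovers $X$. An eigenvalue or singular value decomposition of its nonzero submatrix then gives the signal vectors, in total time $O(R+(rk)^3)$.*

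Part (b) covers the sketch sizes in [LV], namely $3rk(k+1)/2$ and $3rk^2$, for which the time is $O((rk)^3)$. The degree $d$ is left unspecified in that part of [LV]. The values $3,4,5$ are the only ones for which it holds, as explained at the end of Section 4.

### Previous results and what is new

The theorem contains Theorems 1 and 2 of Liu and Venkataramanan [LV], whose sketch comes from [BJCC, LYPPR]. I know of no later proof of their results. For disjoint supports, the failure bounds compare as follows.

| Case | [LV] | This paper |
|---|---|---|
| Symmetric | $2r\exp(-k^{1-\delta}/30)$, for $\delta<1$ | $r\exp(-k^{1-\delta}/5)$, for $\delta<1$ |
| Non-symmetric | $2r\exp(-\beta k^{1-2\delta}/8)$, for $\delta<1/2$ | $r\exp(-\beta k^{1-\delta}/5)$, for $\delta<1$ |

**Part (a)** is proved in [LV] through four main lemmas that rest on eleven more. Stage A is analysed by negative association. Stage B is compared with a process that samples with replacement, and the degree-one nodes of that process are tracked over time. The non-symmetric case needs a second process analysis and a martingale argument.

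The new contribution is the proof in Section 3. It keeps two observations from [LV]: the initial singletons suffice, and the recovered entries are uniformly placed. It needs no negative association, no auxiliary model and no analysis of a process, and it treats both cases together. The link between rank-one completion and connectivity is well known [KT]. The union bound over cuts is the classical argument for connectivity of random graphs [ER].

**Part (b)** is deduced in [LV] from a compressed sensing theorem of [LYPPR]. Section 4 proves it directly, so that no peeling theorem is imported. The ingredients of that section are known and are credited there.

## 2. Preliminaries

We use the bounded differences inequality [McD]. Suppose that $f$ is a function of $n$ independent random variables, and that changing any one of them changes $f$ by at most $c$. Then, for $a>0$,
$$
\Pr(f\le \mathbb Ef-a)\le e^{-2a^2/(nc^2)},\qquad
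\Pr(f\ge \mathbb Ef+a)\le e^{-2a^2/(nc^2)}. \tag{1}
$$

The running times need no probability. Each step of Stage A empties a bin for good, so there are at most $R$ steps, each touching $d$ bins. Stage B is a search in a graph whose edges are the at most $R$ recorded entries. Both stages therefore take time $O(R)$.

## 3. Proof of (a)

Let $I\subseteq E$ be the set of entries that are alone in some bin before decoding starts. Stage A records all of $I$, since a singleton remains one until its entry is recorded. Since $dK/R=\delta\ln k+o(1)$ and $K/R^2\to0$,
$$
p:=(1-d/R)^{K-1}=(1+o(1))\,k^{-\delta}.
$$

**Lemma 1.** *The event $\mathcal G=\{|I|\ge Kp/2\}$ fails with probability at most $e^{-Kp^2/8}$. For every fixed $F\subseteq E$,*
$$
\Pr(I\cap F=\emptyset\mid\mathcal G)\le e^{-p|F|/2}.
$$

*Proof.* The number $Y$ of initial singletons has mean $R\cdot K(d/R)p=dKp$. Reassigning one entry affects at most $2d$ bins, so it changes $Y$ by at most $2d$. By (1),
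$$
\Pr(Y\le dKp/2)\le e^{-Kp^2/8}.
$$
Since $|I|\ge Y/d$, the first claim follows.

The bin sets of the entries are independent and identically distributed, and permuting them permutes $I$ in the same way. Hence, given its size, $I$ is a uniformly random subset of $E$. It misses $F$ with conditional probability
$$
\binom{K-|I|}{|F|}\Big/\binom K{|F|}\le\left(1-\frac{|I|}{K}\right)^{|F|},
$$
which is at most $e^{-p|F|/2}$ on $\mathcal G$. ∎

Regard the entries of one rank-one term as the edges of a graph, called its *block*. In the symmetric case this is the complete graph on $k$ vertices, with $k$ loops for the diagonal entries. In the non-symmetric case it is the complete bipartite graph on $k$ rows and $\beta k$ columns. Different blocks have no vertex in common.

Stage B passes correct values along recorded edges. It therefore succeeds if $I$ connects every block and, in the symmetric case, contains a loop of every block. A set of edges connects a block exactly when it meets every cut, that is, when it crosses every partition of the vertices into two nonempty sides.

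**Every cut has a side $S$ such that at least $\beta k|S|/2$ edges cross the cut.** In the complete graph, take the smaller side, for which $|S|(k-|S|)\ge k|S|/2$. In the bipartite graph, let $S$ contain a fraction $\rho$ of the rows and a fraction $\tau$ of the columns, choosing the side with $\rho+\tau\le1$. Then $2\rho\tau\le(\rho+\tau)^2/2\le(\rho+\tau)/2$, so the number of crossing edges is
$$
\beta k^2(\rho+\tau-2\rho\tau)\ge\beta k^2(\rho+\tau)/2\ge\beta k|S|/2 .
$$

A block has at most $(2k)^s$ vertex sets of size $s$. Apply Lemma 1 to each cut and, in the symmetric case, to the $k$ loops of each block. The union bound gives
$$
\Pr(\text{failure})\le e^{-Kp^2/8}+r\,e^{-pk/2}+r\sum_{s\ge1}\left(2k\,e^{-\beta pk/4}\right)^s .
$$
Here $pk\sim k^{1-\delta}$ grows faster than $\ln k$, and $Kp^2\ge\beta(pk)^2/2$ grows faster than $pk$. The right side is therefore at most
$$
r\exp\left(-\left(\tfrac14-o(1)\right)\beta k^{1-\delta}\right).
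$$
This proves (a). ∎

## 4. Proof of (b)

Suppose first that Stage A recovers $X$. There are at most $rk$ nonzero rows and at most $rk$ nonzero columns. The signal vectors vanish outside them, because $v_i=Xv_i/\lambda_i$ in the symmetric case, and $u_i=Xv_i/\sigma_i$ and $v_i=X^Tu_i/\sigma_i$ otherwise. Decomposing this submatrix thus gives the signal vectors in time $O((rk)^3)$.

Call a set of entries a *stopping set* if no bin contains exactly one of its members. The entries left by Stage A form a stopping set. Since $|E|\le K\le L:=\lceil2R/3\rceil$, we can add dummy entries with independent random bins until $|E|=L$. This preserves every stopping set. As $R\ge\beta k^2/2$, it suffices to prove the following.

**Lemma 2.** *For $d\in\{3,4,5\}$ and $|E|=L$, a nonempty stopping set exists with probability $O(1/R)$.*

The proof combines the usual count of small stopping sets [GM], the tree recursion of [LMS, Mol], and a bounded-difference observation used in [KPW, Appendix A].

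*Proof.* **Small stopping sets.** A nonempty stopping set has size $s\ge2$ and occupies at most $u=\lfloor ds/2\rfloor$ bins. Note that $u\le3s$ and $ds-u\ge3s/2$. For $s\le R/3$, the probability that such a set exists is at most
$$
\binom Ls\binom Ru\left(\frac uR\right)^{ds}
\le\left(\frac{eR}s\right)^s e^{u}\left(\frac uR\right)^{ds-u}
\le\left(\frac{Cs}R\right)^{s/2},\qquad C=27e^8 .
$$
Put $\varepsilon=1/(4C)$. The sum over $2\le s\le\varepsilon R$ is at most $(C/R)\sum_{s\ge2}s\,2^{2-s}=O(1/R)$.

**Large stopping sets.** For $S\subseteq E$, obtain $\Phi(S)$ from $S$ by deleting every entry that is the only member of $S$ in some bin. The map $\Phi$ preserves inclusion and fixes stopping sets. So every stopping set has size at most $Z_t=|\Phi^t(E)|$, for every $t$. We find a constant $t$ for which $\Pr(Z_t>\varepsilon R)$ is exponentially small.

*Bounded differences.* Let $S\subseteq S'$. An entry of $\Phi(S')\setminus\Phi(S)$ either lies in $S'\setminus S$, or is the only member of $S$ in a bin used by $S'\setminus S$. Hence
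$$
|\Phi(S')\setminus\Phi(S)|\le(d+1)\,|S'\setminus S|.
$$
Deleting one entry thus lowers $Z_t$ by between $0$ and $(d+1)^t$. It follows that reassigning one entry changes $Z_t$ by at most $(d+1)^t$.

*The mean.* Fix $t$, and explore $t$ generations from a given entry: its bins, the other entries in those bins, their other bins, and so on. After boundedly many bins and entries have been exposed, the number of new entries in the next bin has distribution
$$
\operatorname{Bin}\big(L-O(1),\,d/(R-O(1))\big)\longrightarrow\operatorname{Poisson}(2d/3).
$$
With probability $1-o(1)$, the other bins of these entries are all new and distinct. So the explored neighbourhood converges in distribution to a tree in which each bin has independently $\operatorname{Poisson}(2d/3)$ child entries, each with $d-1$ child bins.

Call every bin *$0$-blocked*. Call a bin *$(i+1)$-blocked* if it has a child entry whose child bins are all $i$-blocked. In the limiting tree, a bin is $i$-blocked with probability $q_i$, where
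$$
q_0=1,\qquad q_{i+1}=1-\exp\left(-\tfrac{2d}3q_i^{\,d-1}\right).
$$
If an entry survives $i+1$ applications of $\Phi$, each of its child bins contains another entry that survives $i$ applications. By induction, the child bins of an entry that survives $i$ applications are all $i$-blocked. Thus $\mathbb EZ_t\le(q_t+o(1))L$.

We check below that
$$
(1-e^{-y})^{d-1}<\frac{3y}{2d}\qquad\text{for all }y>0. \tag{2}
$$
Taking $y=\frac{2d}3q^{d-1}$ shows that the recursion maps every $q>0$ to a smaller value. By continuity, $q_t\to0$. Fix $t$ with $q_t<\varepsilon/2$. Then $\mathbb EZ_t\le\varepsilon R/2$ for large $R$, and (1) gives $\Pr(Z_t>\varepsilon R)\le e^{-\Omega(R)}$.

*Check of (2).* The function $(1-e^{-y})^{d-1}/y$ tends to $0$ at $0$ and at $\infty$. At its maximum, $z=(d-1)y$ is the positive root of $e^{z/(d-1)}=1+z$, and the value is
$$
g(z)=\frac{(d-1)z^{d-2}}{(1+z)^{d-1}}.
$$
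The function $g$ decreases for $z\ge d-2$. For $d=3,4,5$ the root exceeds $2,5,9$ respectively, because $e<3$, $e^{5/3}<6$ and $e^{9/4}<10$. The three maxima are therefore below $4/9$, $25/72$ and $0.2916$. These are less than $1/2$, $3/8$ and $3/10$, as required. ∎

This completes the proof of the theorem.

*Other degrees.* Part (b) fails for the remaining values of $d$ when $R\sim3K/2$ and $|E|\sim K$. For $d=2$, with probability bounded away from zero, two entries receive the same pair of bins and neither is recovered. For $d\ge6$, the known threshold for complete peeling exceeds $3/2$ bins per entry [Mol; GM, Table 1].

## 5. The convention on the singleton test

This section is not part of the proof above. It concerns the convention, shared with [LV], that the singleton test is correct.

Suppose that $1,W,\dots,W^{N-1}$ are distinct, so that true singletons are read correctly. A bin whose set of entries $T$ has $|T|\ge2$ can look like a singleton, or like an empty bin, only if
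$$
\sum_{h\in T}x_h\,(W^h-W^\ell)=0\quad\text{for some }\ell\in[N]. \tag{3}
$$
A genericity argument of the kind used in [PR] rules this out.

**Proposition 3.**

1. *For every fixed $X$, if $W=e^{\mathrm i\theta}$ with $\theta$ uniform in $(0,2\pi/N)$, then almost surely the test makes no error, whatever the assignment of bins.*
2. *For $W=e^{2\pi\mathrm i/N}$ and given disjoint supports, the test makes no error for Lebesgue-almost every choice of the unnormalized signal vectors.*

*Proof.* There are finitely many pairs $(T,\ell)$. For each, pick $h\in T\setminus\{\ell\}$.

As a polynomial in $W$, the left side of (3) has coefficient $x_h\ne0$ at $W^h$. It thus has finitely many roots, which proves the first claim.

For disjoint supports, the entries are, up to sign, distinct monomials in the coordinates of the unnormalized signal vectors. The monomial $x_h$ has coefficient $W^h-W^\ell\ne0$ in (3). So (3) holds only on a null set, which proves the second claim. ∎

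With one random frequency, the theorem therefore holds unconditionally for every matrix, with the same sketch size, running time and probability bounds.

For the fixed value $W=e^{2\pi\mathrm i/N}$, the convention is needed, both here and in [LV]. Let
$$
c=1+W+W^{-1}\in\mathbb R,\qquad w=(1,-c,c,0,1,\dots,1)\in\mathbb R^{k+1},\qquad X=ww^T .
$$
A bin containing exactly $X_{11},X_{12},X_{13}$ stores
$$
(1,\;1-cW+cW^2)=(1,W^3).
$$
The test reads this as $X_{14}=1$, although $X_{14}=0$.

In the setting of (a), the first bin has exactly these contents with probability $(d/R)^3(1-d/R)^{K-3}\ge k^{-7}$ for large $k$. It is processed first if bins are scanned in order, and with probability at least $1/R\ge k^{-2}$ if singletons are chosen at random. Stage A never resets a recorded value to zero. Stage B then either fails to reach coordinate 1 or assigns a nonzero value to coordinate 4. The failure probability is thus at least $k^{-9}$, which for large $k$ exceeds $2\exp(-k^{1-\delta}/30)$.
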